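\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\un}{\underline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Local Hodge theory via polarised Rouquier complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Williamson's local hard Lefschetz theorem and local Hodge-Riemann bilinear relations for Soergel bimodules. We polarise the minimal Rouquier complex so that its Laplacian is multiplication by a linear polynomial. The theorems then follow by counting signatures on its stalks. There is no deformation or limiting argument, and Soergel's conjecture is not assumed: it follows from the same construction.
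\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the local hard Lefschetz theorem and the local Hodge-Riemann bilinear relations for Soergel bimodules, which are due to Williamson \cite{W}. For a Weyl group these are statements about the intersection cohomology of a projective variety, namely the quotient by $\mathbb{C}^*$ of a punctured neighbourhood of a torus fixed point in a Schubert variety. They hold for every Coxeter group. Through work of Soergel \cite{SA} and K\"ubel \cite{K} they imply the Jantzen conjectures, first proved by Beilinson and Bernstein \cite{BB}.

Apart from standard facts about Coxeter groups and Hecke algebras, our only input is Soergel's basic theory of his bimodules \cite{Soe}, which we recall in Theorem \ref{soergel}. In particular we do not assume Soergel's conjecture, which was proved by Elias and Williamson \cite{EW}. We obtain it along the way.

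\subsection{Results}
Let $(W,S)$ be a Coxeter system, $\hg$ Soergel's real representation of $W$, and $R$ the ring of polynomial functions on $\hg$. Fix $x \le y$ in $W$ and let $B = B(y)$ be the indecomposable Soergel bimodule indexed by $y$. Its costalk and stalk at $x$ are graded free $R$-modules $B_x^! \subset B_x$. The intersection form on $B$ induces a \emph{local intersection form} on $B_x$, whose values are rational functions with products of roots as denominators. (Definitions are given in \S\ref{sec:sbim}.)

Choose any $\rho^\vee \in \hg$ with $\la \alpha_s, \rho^\vee \ra > 0$ for all $s \in S$. Let $A = \RM[z]$ with $\deg z = 2$, viewed as an $R$-algebra via $\lambda \mapsto \la \lambda, \rho^\vee \ra z$ for $\lambda \in \hg^*$. Put
\[
N := A \otimes_R B_x \quad \text{and} \quad N^! := A \otimes_R B_x^!.
\]
The local intersection form specialises to a form on $N$ with values in $\RM[z^{\pm 1}]$.

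\begin{thm}[Local hard Lefschetz]\label{lhl}
The map $N^! \to N$ is injective. If $H$ is defined by $H[1] = N/N^!$, then $z^i : H^{-i} \to H^i$ is an isomorphism for all $i \ge 0$.
\end{thm}

Let $P^k \subset N^k$ consist of the elements which are orthogonal to all elements of lower degree.

\begin{thm}[Local Hodge-Riemann bilinear relations]\label{lhr}
The lowest non-zero degree of $N$ is $-\ell(y)$, and $N$ is the orthogonal direct sum of the modules $A \otimes_\RM P^k$ for $k = -\ell(y) + 2j$, $j \ge 0$. The real form $z^{-k}\la -,- \ra$ on $P^k$ is $(-1)^{\ell(x)+j}$-definite.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{W}, which together make up its main result \cite[Theorem 7.1]{W}.

\subsection{The idea}
The bimodule $B(y)$ is the first term of the minimal Rouquier complex $F^0 \to F^1 \to \cdots$ of $y$, whose other terms are sums of bimodules $B(w)$ for shorter $w$. We put forms with prescribed signs on all the terms in such a way that
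\begin{equation}\label{intro}
(dd^* + d^*d)(b) = \rho \, b - b \, y^{-1}(\rho),
\end{equation}
where $\rho \in \hg^*$ is dominant. At $x \ne y$ the complex of stalks is exact, and evaluation at $\rho^\vee$ turns \eqref{intro} into a positive scalar. Each stalk therefore splits orthogonally as $\im d \oplus \im d^*$. A count of signatures then carries the Hodge-Riemann relations from the later terms back to $F^0$.

We build the complex one simple reflection at a time. The identity \eqref{intro} is compatible with tensor products. The superfluous terms of the tensor product are generated under $d$ and $d^*$ by an isotropic sub-bimodule, and a $4 \times 4$ Gram matrix shows that they split off orthogonally.

\subsection{Relation to earlier work}
The only earlier proof for arbitrary Coxeter groups that we know of is that of \cite{W}. It starts from the global Hodge theory of \cite{EW}, and develops a Hodge theory of sheaves on the moment graph of $\mathbb{P}^1$. It then proves four statements by simultaneous induction, deforming the Lefschetz operator and passing to a limit in the manner of de Cataldo and Migliorini \cite{dCM}. None of these steps is needed here.

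Several of our ingredients do come from earlier work. The complexes are Rouquier's \cite{R}. Elias and Williamson \cite[\S 6]{EW} determined the shifts and signs of their terms, and found that the \emph{first} differential, rescaled by square roots, factors a Lefschetz operator as $d^*d$. This factorisation, which is \eqref{intro} on $F^0$, is also central to \cite[\S 7]{W} and \cite[\S 4]{EW2}. The non-degeneracy assertion in Lemma \ref{sandwich} is a variant of the weak Lefschetz argument of those papers. The exactness of the stalks is a form of a result of Libedinsky and Williamson \cite{LW}. Square-zero homotopies between the left and right actions on Rouquier complexes are used by Gorsky and Hogancamp \cite{GH}, and Laplacians on polarised complexes are familiar from the theory of limit Hodge structures \cite{Sa,GN}. As far as we know, the new points are that \eqref{intro} can be arranged on the whole minimal complex, and that it determines the signatures.

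\subsection{Structure of the paper}
\begin{description}
\item[\S\ref{sec:cox}] Conventions on Coxeter groups and Hecke algebras.
\item[\S\ref{sec:alg}] The signature count.
\item[\S\ref{sec:sbim}] Soergel bimodules, their stalks and their forms.
\item[\S\ref{sec:proof}] The proof of the theorems.
\item[\S\ref{sec:ex}] The first non-trivial case of the construction.
\end{description}

\section{Coxeter group background}\label{sec:cox}

\subsection{The representation}
Let $(W,S)$ be a Coxeter system with $S$ finite. As in \cite[\S 2]{Soe} and \cite{W}, let $\hg$ be a real vector space of minimal dimension with linearly independent subsets $\{\alpha_s\} \subset \hg^*$ and $\{\alpha_s^\vee\} \subset \hg$ such that $\la \alpha_s, \alpha_t^\vee \ra = -2\cos(\pi/m_{st})$. The formula $s(\lambda) = \lambda - \la \lambda, \alpha_s^\vee \ra \alpha_s$ defines a faithful action of $W$. Let $R = S(\hg^*)$ with $\deg \hg^* = 2$, and let $Q$ be obtained from $R$ by inverting all roots.

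Fix $\rho \in \hg^*$ and $\rho^\vee \in \hg$ which are positive on all simple coroots and roots respectively. If $ys > y$ then $y\alpha_s$ is a positive root and $y\alpha_s^\vee$ a positive coroot, so that
\begin{equation}\label{pos}
\la y\alpha_s, \rho^\vee \ra > 0 \quad \text{and} \quad \la \rho, y\alpha_s^\vee \ra > 0.
\end{equation}
In particular, elements of $Q$ can be evaluated at $\rho^\vee$. Since $y\rho - ys\rho = \la \rho, \alpha_s^\vee \ra y\alpha_s$, induction on length gives
\begin{equation}\label{kappa}
\la \rho - w\rho, \rho^\vee \ra > 0 \quad \text{for all } w \ne \id.
\end{equation}

\subsection{The Hecke algebra}\label{hecke}
The Hecke algebra $\mathcal{H}$ over $\ZM[v^{\pm 1}]$ has standard basis $\{H_x\}$, with $H_s^2 = 1 + (v^{-1}-v)H_s$. The Kazhdan-Lusztig basis element $\un{H}_y$ is the unique bar-invariant element of $H_y + \sum_x v\ZM[v]H_x$. For example $\un{H}_s = H_s + v$. We use two facts from \cite{KL}. If $ws < w$ then $\un{H}_w \un{H}_s = (v + v^{-1})\un{H}_w$. The coefficient of $H_x$ in $\un{H}_y$ has degree exactly $\ell(y) - \ell(x)$ if $x \le y$, and vanishes otherwise.

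\section{Algebra of filtered forms}\label{sec:alg}

\subsection{Hodge-Riemann}
By a \emph{filtered space} we mean a finite dimensional real vector space $V$ with a non-degenerate symmetric form and an increasing filtration $(V_j)_{j \in \ZM}$, where $V_j = 0$ for $j \ll 0$ and $V_j = V$ for $j \gg 0$. We say that $V$ \emph{satisfies HR} if, for all $j$, the form is non-degenerate on $V_j$ and $(-1)^j$-definite on $V_j \cap V_{j-1}^\perp$. It is equivalent to ask that, for all $j$, the form on $V_j$ be non-degenerate of signature
\[
\chi_j(V) := \sum_{k \le j} (-1)^k \dim V_k/V_{k-1}.
\]

\begin{lem}\label{sandwich}
Let $V = U \oplus \bar U$ be an orthogonal decomposition of a filtered space. Put $U_j = U \cap V_j$ and let $\bar U_j$ be the projection of $V_j$ to $\bar U$. Assume that $\bar U_j \subset V_{j+1}$ for all $j$. If $V$ and $\bar U$ satisfy HR, then so does $U$.
\end{lem}

\begin{proof}
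Fix $j$ and put $Z = U_{j+1} \oplus \bar U_j$. If $u + \bar u \in V_j$ with $u \in U$ and $\bar u \in \bar U$, then $\bar u \in \bar U_j \subset V_{j+1}$ and hence $u \in U_{j+1}$. Thus
\[
V_j \subset Z \subset V_{j+1}.
\]
Because $V$ satisfies HR, $Z$ is the orthogonal sum of $V_j$ and a $(-1)^{j+1}$-definite space. We have $\dim V_k = \dim U_k + \dim \bar U_k$ for all $k$, so this space has dimension $\dim U_{j+1}/U_j$, and $\chi_j(V) = \chi_j(U) + \chi_j(\bar U)$. Hence the form on $Z$ is non-degenerate of signature
\[
\chi_j(V) + (-1)^{j+1} \dim U_{j+1}/U_j = \chi_{j+1}(U) + \chi_j(\bar U).
\]
But $Z$ is also the orthogonal sum of $U_{j+1}$ and $\bar U_j$, and $\bar U_j$ has signature $\chi_j(\bar U)$. So the form on $U_{j+1}$ is non-degenerate of signature $\chi_{j+1}(U)$.
\end{proof}

\subsection{Complexes}

\begin{prop}\label{resolution}
Let $0 \to V^0 \to V^1 \to \dots \to V^r \to 0$ be a complex of filtered spaces, with differential $d$ and adjoint $d^*$. Assume that:
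\begin{enumerate}
\item $d$ preserves the filtrations, and each subcomplex $V^\bullet_j$ is exact;
\item $d^*(V^{i+1}_j) \subset V^i_{j+1}$ for all $i,j$;
\item $dd^* + d^*d$ is multiplication by a real number $\kappa > 0$.
\end{enumerate}
If $V^1, \dots, V^r$ satisfy HR, then so does $V^0$.
\end{prop}

\begin{proof}
Let $U^i$ and $\bar U^i$ be the kernels of $d$ and $d^*$ on $V^i$. By (3) they are also the images of $d$ and $d^*$, and $V^i = U^i \oplus \bar U^i$ is an orthogonal decomposition. Filter the summands as in Lemma \ref{sandwich}. The projection to $\bar U^i$ is $\kappa^{-1}d^*d$, so $\bar U^i_j \subset V^i_{j+1}$ by (1) and (2).

The map $d : \bar U^i \to U^{i+1}$ is bijective and multiplies the form by $\kappa$. It also matches the filtrations, since $d(\bar U^i_j) = d(V^i_j) = U^{i+1}_j$ by (1). So if $U^{i+1}$ satisfies HR then so does $\bar U^i$, and for $i \ge 1$ so does $U^i$, by Lemma \ref{sandwich}. Starting from $U^{r+1} = 0$ we find that $U^r, \dots, U^1$ satisfy HR, and finally that $\bar U^0 = V^0$ does.
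\end{proof}

\section{Soergel bimodule background}\label{sec:sbim}

\subsection{Soergel's theory}
All bimodules are graded $R$-bimodules. Shifts are given by $B[1]^k = B^{k+1}$, and $BB'$ means $B \otimes_R B'$. Put $B(s) = R \otimes_{R^s} R[1]$. To a word $\un{y} = s_1 \dots s_n$ in $S$ belongs the Bott-Samelson bimodule $B(\un{y}) = B(s_1) \cdots B(s_n)$. A \emph{Soergel bimodule} is a finite sum of shifts of summands of these. It is free as a left $R$-module.

In $B(s)$ consider the elements
\[
c_\id = 1 \otimes 1, \quad c_s = \tfrac12(\alpha_s \otimes 1 + 1 \otimes \alpha_s), \quad c'_s = \tfrac12(\alpha_s \otimes 1 - 1 \otimes \alpha_s).
\]
They satisfy $c_s r = r c_s$ and $c'_s r = s(r) c'_s$ for $r \in R$, and $c_s + c'_s = \alpha_s c_\id$. Thus $c_s, c'_s$ is a basis of $Q \otimes_R B(s)$. Taking tensor products and summands, we get for every Soergel bimodule a decomposition
\[
Q \otimes_R B = \bigoplus_{x \in W} B^Q_x, \quad \text{where } br = x(r)b \text{ for } b \in B_x^Q,\ r \in R.
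\]
It is respected by all bimodule maps. We write $b_x$ for the components of $b$. The \emph{stalk} $B_x$ is the image of $B$ in $B_x^Q$, and the \emph{costalk} is $B_x^! = B \cap B_x^Q$. (These are $\Gamma^x B$ and $\Gamma_x B$ in \cite{Soe}.)

The following is contained in \cite[Theorems 1.10, 5.3 and 5.15, and \S 6]{Soe}. See also \cite[\S 3.5]{EW}.

\begin{thm}[Soergel]\label{soergel}
\leavevmode
\begin{enumerate}
\item Each $B_x$ is a graded free left $R$-module. Let $p_x(B)$ be the sum of $v^{-\deg b}$ over a homogeneous basis. Then
\[
\ch B = \sum_x v^{-\ell(x)} p_x(B) H_x
\]
defines a ring isomorphism from the split Grothendieck ring of Soergel bimodules to $\mathcal{H}$. The Krull-Schmidt theorem holds, so $\ch B$ determines $B$ up to isomorphism.
\item If $\un{y}$ is a reduced expression for $y$, then $B(\un{y})$ has a unique indecomposable summand with non-zero stalk at $y$. Its isomorphism class $B(y)$ depends only on $y$.
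\item If $\ch B = \un{H}_w$ and $\ch B' = \un{H}_{w'}$, then there is no non-zero bimodule map $B \to B'$ of negative degree, and the maps of degree zero form a space of dimension $\delta_{w,w'}$.
\end{enumerate}
\end{thm}

Part (3) is a special case of Soergel's hom formula. \emph{Soergel's conjecture} is the equality $\ch B(y) = \un{H}_y$.

\subsection{Stalks of $BB(s)$}
Let $m : B(s) \to R$ be the multiplication map, which has degree one. We also write $m$ for the induced map $BB(s) \to B$. Let $B_{x,xs}$ be the image of $B$ in $B_x \oplus B_{xs}$.

\begin{lem}\label{stalks}
For all $x$ there is an isomorphism $(BB(s))_x \cong B_{x,xs}[1]$, under which $m$ becomes the projection to $B_x$. If $x < xs$ there is an exact sequence
\[
0 \to B_{xs}[-2] \to B_{x,xs} \to B_x \to 0.
\]
Both are natural in $B$.
\end{lem}

\begin{proof}
The elements $b \otimes c_\id$ generate $BB(s)$ as a right module, so $b \mapsto (b \otimes c_\id)_x$ is a surjection $B[1] \to (BB(s))_x$. Since
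\[
x(\alpha_s) \, (b \otimes c_\id)_x = b_x \otimes c_s - b_{xs} \otimes c'_s,
\]
its kernel consists of those $b$ with $b_x = b_{xs} = 0$. As $m(b \otimes c_\id) = b$, the first claim follows.

The image of $\frac12(x(\alpha_s) b - b \alpha_s)$ in $B_{x,xs}$ is $(0, x(\alpha_s) b_{xs})$. So multiplication by $x(\alpha_s)$ embeds $B_{xs}[-2]$ in the kernel of the surjection $B_{x,xs} \to B_x$. If $x < xs$, the equality $\ch(BB(s)) = \ch(B) \un{H}_s$ gives $p_x(BB(s)) = v\,p_x(B) + v^{-1} p_{xs}(B)$. Comparing graded dimensions, we see that $B_{xs}[-2]$ is the whole kernel.
\end{proof}

\subsection{Polarisations}\label{sec:pol}
We follow the conventions of \cite{W}. An \emph{invariant form} on $B$ is a graded symmetric form $B \times B \to R$ which is bilinear for the left action and satisfies $\la br, b' \ra = \la b, b'r \ra$. It is a \emph{polarisation} if it identifies $B$ with its dual as a left $R$-module. A bimodule map $f$ between polarised bimodules has an adjoint $f^*$, which is a bimodule map of the same degree.

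Suppose that $f : B' \to B$ has degree zero, that $B$ is polarised, and that the pull-back of the form is a polarisation of $B'$. Then $f^*f = \id$, so $f$ is split injective and
\begin{equation}\label{split}
B = f(B') \oplus f(B')^\perp, \quad \text{with both summands polarised.}
\end{equation}

If $B$ is polarised, the summands $B_x^Q$ are mutually orthogonal, because $x(r)\la b, b' \ra = x'(r)\la b, b' \ra$ for $b \in B_x^Q$ and $b' \in B_{x'}^Q$. So the form is non-degenerate over $Q$ on each $B_x^Q$. Its restriction to $B_x$ is the \emph{local intersection form}. An element $b \in B_x^Q$ lies in $B$ if and only if $\la b, B \ra = \la b, B_x \ra$ is contained in $R$. In other words,
\begin{equation}\label{dual}
B_x^! \text{ is the lattice dual to } B_x.
\end{equation}

We polarise $R$ by multiplication, and $B(s)$ by $\la f \otimes g, f' \otimes g' \ra = ff'\partial_s(gg')$, where $\partial_s(g) = (g - s(g))/\alpha_s$. Then $\la c'_s, c'_s \ra = -\alpha_s$ and $m^*(1) = c_s$. For $\lambda \in \hg^*$ and $u \in B(s)$ we have
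\begin{equation}\label{slide}
mm^* = \alpha_s \quad \text{and} \quad \la \lambda, \alpha_s^\vee \ra \, m^*m(u) = \lambda u - u \, s(\lambda),
\end{equation}
as one checks on $u = c_s$ and $u = c'_s$. A tensor product of polarised bimodules is polarised by
\[
\la b \otimes u, b' \otimes u' \ra = \big\la b \la u, u' \ra, b' \big\ra
\]
(dual bases of the factors give dual bases of the product), and $(f \otimes g)^* = f^* \otimes g^*$. In this way each $B(\un{y})$ is polarised. An \emph{intersection form} on $B(y)$ is the restriction of this polarisation to a summand $B(y) \subset B(\un{y})$, for some reduced expression $\un{y}$. We abbreviate:
\[
S(y): \quad \ch B(y) = \un{H}_y, \text{ and some intersection form polarises } B(y).
\]

\begin{lem}\label{top}
The stalk $B(y)_y$ has rank one. If $b$ is a generator then, for any intersection form, $(-1)^{\ell(y)} \la b, b \ra$ is positive at $\rho^\vee$. If $S(y)$ holds, all intersection forms on $B(y)$ agree up to a positive scalar.
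\end{lem}

\begin{proof}
Let $\un{y} = s_1 \dots s_n$ be reduced. Then $B(y)_y^Q = B(\un{y})_y^Q$ is generated by $c'_{s_1} \otimes \dots \otimes c'_{s_n}$, whose pairing with itself is $(-1)^n \prod_i s_1 \cdots s_{i-1}(\alpha_{s_i})$. By \eqref{pos} this has sign $(-1)^n$ at $\rho^\vee$. Changing the generator multiplies it by the square of a unit of $Q$. If $S(y)$ holds, then all invariant forms on $B(y)$ are proportional by Theorem \ref{soergel}(3), and the last claim follows.
\end{proof}

\subsection{Positive polarisations}
We call a polarised bimodule \emph{positive of level $n$} if it is an orthogonal sum of bimodules $B(w)$, where
\begin{enumerate}
\item $S(w)$ holds and $r = (n - \ell(w))/2$ is a non-negative integer;
\item $B(w)$ carries $(-1)^r$ times a positive multiple of its intersection form.
\end{enumerate}
This is the notion of positive polarisation from \cite{W}, with the overall sign recorded.

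\begin{lem}\label{sub}
If $B$ is positive of level $n$ and $f : B' \to B$ is a split injection of degree zero, then the pull-back of the form makes $B'$ positive of level $n$.
\end{lem}

\begin{proof}
Write $B = \bigoplus E(w) \otimes_\RM B(w)$, where each $E(w)$ is a real vector space with a $(-1)^{(n-\ell(w))/2}$-definite form. By Theorem \ref{soergel}, the image of $f$ is $\bigoplus E'(w) \otimes_\RM B(w)$ for some subspaces $E'(w) \subset E(w)$. These are definite of the same sign.
\end{proof}

\section{Proof}\label{sec:proof}

\subsection{Outline of the proof}
For $y \in W$ let $\theta_y$ denote the operator
\[
\theta_y(b) = \rho \, b - b \, y^{-1}(\rho).
\]
It is defined on every bimodule and commutes with all bimodule maps. From now on a superscript on a bimodule indicates its position in a complex, while ``degree'' always refers to the internal grading.

\begin{defi}
A \emph{polarised Rouquier complex} for $y$ is a bounded complex $F = (F^0 \to F^1 \to \cdots)$ of polarised Soergel bimodules, with a differential $d$ of degree one, such that:
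\begin{enumerate}
\item[(R1)] $F^i$ is positive of level $\ell(y) - i$ for all $i$, and $F^0$ is $B(y)$ with an intersection form;
\item[(R2)] $dd^* + d^*d = \theta_y$;
\item[(R3)] the complex of stalks $F_x$ is exact for all $x \ne y$.
\end{enumerate}
\end{defi}

\begin{thm}\label{exists}
Every $y \in W$ has a polarised Rouquier complex. In particular $S(y)$ holds.
\end{thm}

We first deduce Theorems \ref{lhl} and \ref{lhr} from Theorem \ref{exists}. The latter is proved in \S\S\ref{sec:tensor}--\ref{sec:terms}.

\subsection{The local theorems}
Fix $x \in W$. To a polarised bimodule $B$ and an integer $n$ we attach a filtered space $V(B,n)$. The vector space is $\RM \otimes_R B_x$, where $R \to \RM$ is evaluation at $\rho^\vee$. The form is $(-1)^{\ell(x)}$ times the local intersection form, evaluated at $\rho^\vee$. It is non-degenerate because the Gram determinant on $B_x$ is a unit of $Q$. The subspace $V(B,n)_j$ is spanned by the images of the homogeneous elements of degree at most $2j - n$.

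\begin{prop}\label{main}
For all $y \in W$ the space $V(B(y), \ell(y))$ satisfies HR.
\end{prop}

\begin{proof}
We use induction on $n = \ell(y)$. If $x = y$, the stalk has a single generator, of degree $-n$, and the claim is Lemma \ref{top}. Otherwise let $F$ be a polarised Rouquier complex for $y$ and put $V^i = V(F^i, n-i)$. We check the hypotheses of Proposition \ref{resolution}.

Since $d$ and $d^*$ have degree one, $d$ preserves the filtrations and $d^*$ raises them by one step. By (R3), $F_x$ is a bounded exact complex of graded free modules. It therefore has a contracting homotopy of degree $-1$. This homotopy preserves the filtrations, so each $V_j^\bullet$ is exact. By (R2), $dd^* + d^*d$ acts on $V^i$ as the scalar $\la \rho - xy^{-1}\rho, \rho^\vee \ra$, which is positive by \eqref{kappa}.

Finally let $i \ge 1$. By (R1), $V^i$ is an orthogonal sum of spaces $V(B(w), \ell(w))$ with $\ell(w) < n$. Each has its filtration shifted by $r = (n - i - \ell(w))/2$ and its form multiplied by a scalar of sign $(-1)^r$. So $V^i$ satisfies HR by induction. Proposition \ref{resolution} now shows that $V^0$ satisfies HR.
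\end{proof}

\begin{proof}[Proof of Theorems \ref{lhl} and \ref{lhr}]
The module $N$ is concentrated in degrees congruent to $\ell(y)$ modulo $2$, because $B(\un{y})$ is. Its lowest degree is $-\ell(y)$, by $S(y)$ and \S\ref{hecke}. Let $V = V(B(y), \ell(y)) = N/(z-1)N$ and $k = 2j - \ell(y)$. The quotient map identifies $N^k$ with $V_j$ and $zN^{k-2}$ with $V_{j-1}$, and it carries $(-1)^{\ell(x)} z^{-k}\la -,- \ra$ to the form on $V$. Hence it identifies $P^k$ with $V_j \cap V_{j-1}^\perp$. By Proposition \ref{main}, $N^k = P^k \oplus zN^{k-2}$ and the form on $P^k$ is definite of the stated sign. This proves Theorem \ref{lhr}.

It follows that $N$ has an orthogonal basis of homogeneous elements $b_1, b_2, \dots$ with $\la b_p, b_p \ra = \pm z^{-k_p}$, where $\deg b_p = -k_p$. By \eqref{dual}, $B_x^!$ is free on the basis dual to a basis of $B_x$. So $N^!$ maps isomorphically onto the lattice dual to $N$, which has basis $\{z^{k_p} b_p\}$. Thus $k_p \ge 0$, and $H$ is the direct sum of cyclic modules $A/(z^{k_p})$ living in degrees $1 - k_p, 3 - k_p, \dots, k_p - 1$. This proves Theorem \ref{lhl}.
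\end{proof}

\subsection{Tensoring with $B(s)$}\label{sec:tensor}
To prove Theorem \ref{exists} we establish the following by induction on $n$:
\[
I(n): \quad
\begin{array}{l}
\text{every $y$ with $\ell(y) \le n$ has a polarised Rouquier complex, and}\\
\text{$B(w)B(s)$ is positive of level $\ell(w)+1$ if $ws > w$ and $\ell(w) < n$.}
\end{array}
\]
For $n = 0$ we take $F = F^0 = R$. Now assume $I(n)$, and fix $y$ of length $n$ and $s \in S$ with $ys > y$. We must construct a polarised Rouquier complex for $ys$, and show that $B(y)B(s)$ is positive of level $n+1$.

Let $F$ be a polarised Rouquier complex for $y$. Write $\theta = \theta_{ys}$ and $a = \la \rho, y\alpha_s^\vee \ra$, so that $a > 0$ by \eqref{pos}. Define $C = \bigoplus C^i$ and $D : C^i \to C^{i+1}$ by
\[
C^i = F^iB(s) \oplus F^{i-1}, \qquad
D = \begin{pmatrix} d & 0 \\ \sqrt{a}\, m & -d \end{pmatrix},
\]
all sums being orthogonal.

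\begin{lem}\label{tensor}
We have $D^2 = 0$ and $DD^* + D^*D = \theta$. The complex $C_x$ is exact for all $x \ne ys$.
\end{lem}

\begin{proof}
The maps $d, d^*$ commute with $m, m^*$, as they act on different tensor factors. Hence $D^2 = 0$, and $DD^* + D^*D$ is diagonal with entries $dd^* + d^*d + a\,m^*m$ and $dd^* + d^*d + a\,mm^*$. Put $\lambda = y^{-1}\rho$, so that $\la \lambda, \alpha_s^\vee \ra = a$ and $s(\lambda) = (ys)^{-1}\rho$. By (R2) and \eqref{slide} the two entries are
\begin{align*}
b \otimes u &\mapsto \rho b \otimes u - b \otimes \lambda u + b \otimes (\lambda u - u \, s(\lambda)) = \theta(b \otimes u), \\
b &\mapsto \rho b - b\lambda + a \, b\alpha_s = \theta(b).
\end{align*}

By Lemma \ref{stalks}, $C_x$ is isomorphic to a shift of the cone of the projection $F_{x,xs} \to F_x$. Let $w < ws$. Then $ws \ne y$, so $F_{ws}$ is exact. By the exact sequence of Lemma \ref{stalks}, $F_{w,ws} \to F_w$ is a quasi-isomorphism, so $C_w$ is exact. If moreover $ws \ne ys$, then $F_w$ is exact. Hence so is $F_{w,ws}$, and therefore so is $C_{ws}$.
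\end{proof}

\subsection{Removing the superfluous terms}
Decompose $F^i = F^i_\uparrow \oplus G^i$ orthogonally, where $F^i_\uparrow$ collects the summands $B(w)$ with $ws > w$, and $G^i$ those with $ws < w$. Note that $G^0 = 0$. Then
\[
C^i = M^i \oplus G^iB(s), \quad \text{where } M^i := F^i_\uparrow B(s) \oplus F^{i-1}.
\]
By (R1) and $I(n)$,
\begin{equation}\label{Mpos}
M^i \text{ is positive of level } n+1-i \text{ for all } i \ge 1.
\end{equation}
Put $G = \bigoplus G^i$ and $M = \bigoplus M^i$.

Let $B(w)$ be a summand of $G$. Comparing characters gives $B(w)B(s) \cong B(w)[1] \oplus B(w)[-1]$. The inclusion of the first summand is a map $e : B(w) \to B(w)B(s)$ of degree $-1$. Its image contains the lowest degree component of $B(w)B(s)$, which consists of elements $b \otimes c_\id$ and so is not killed by $m$. Hence $me$ is a non-zero scalar, which we may take to be $1$. Summing over a decomposition of each $G^i$, we obtain a map of degree $-1$
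\[
e : G \to GB(s) \subset C \quad \text{with} \quad me = \id_G.
\]

By Theorem \ref{soergel}(3), $G$ has no non-zero endomorphisms of negative degree. Therefore
\begin{equation}\label{vanish}
e^*e = 0, \qquad e^*De = 0, \qquad e^*D^*e = 0.
\end{equation}
In particular $eG$ is an isotropic direct summand of $GB(s)$. As a left $R$-module it has half the rank of $GB(s)$, so it is its own orthogonal there. Thus in $C$ we have
\[
(eG)^\perp = M \oplus eG,
\]
and the projection $\pi : (eG)^\perp \to M$ preserves the forms.

\begin{lem}\label{q}
Let $q = e^*D^*De$, an endomorphism of $G$ of degree zero which preserves each $G^i$. The form $\la q-,- \ra$ makes $G^i$ positive of level $n - i$. In particular $q$ is invertible. Moreover $e^*DD^*e = -q$.
\end{lem}

\begin{proof}
By \eqref{vanish}, $De$ takes values in $(eG)^\perp$. So $\la q-,- \ra$ is the pull-back of the form on $M^{i+1}$ along $\pi De : G^i \to M^{i+1}$. This map is split injective, because its component in $F^i$ is $\sqrt{a}\, me$, which is $\sqrt{a}$ times the inclusion of $G^i$. Now apply \eqref{Mpos} and Lemma \ref{sub}. The last claim holds because $e^*(DD^* + D^*D)e = \theta e^*e = 0$.
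\end{proof}

Consider the map of degree zero
\[
\phi = (e, \; De, \; D^*e, \; DD^*e) : G[1] \oplus G \oplus G \oplus G[-1] \to C.
\]
By Lemma \ref{tensor} we have $D^2 = (D^*)^2 = 0$, $DD^*D = \theta D$ and $D^*DD^* = \theta D^*$. Together with \eqref{vanish} and Lemma \ref{q}, these relations give the Gram matrix of the four components of $\phi$:
\begin{equation}\label{gram}
\begin{pmatrix}
0 & 0 & 0 & -q \\
0 & q & 0 & 0 \\
0 & 0 & -q & 0 \\
-q & 0 & 0 & -\theta q
\end{pmatrix}.
\end{equation}
This matrix is invertible. By \eqref{split}, $\phi$ is injective and
\[
C = L \oplus \tilde F, \quad \text{where } L := \im \phi \text{ and } \tilde F := L^\perp.
\]
The decomposition is compatible with $C = \bigoplus C^i$, since
\[
L^i = eG^i \oplus DeG^{i-1} \oplus D^*eG^{i+1} \oplus DD^*eG^i.
\]
The relations above and $D^*De = \theta e - DD^*e$ show that $L$ is stable under $D$ and $D^*$. Hence so is $\tilde F$. Thus $(\tilde F, D)$ is a complex of polarised Soergel bimodules, and by Lemma \ref{tensor} it satisfies (R2) and (R3) for $ys$.

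\subsection{The remaining terms}\label{sec:terms}
It remains to check (R1) for $\tilde F$, and the claim about $B(y)B(s)$.

We have $\tilde F \subset (eG)^\perp$. The map $\pi : \tilde F^i \to M^i$ preserves the forms, so it is split injective by \eqref{split}. By \eqref{Mpos} and Lemma \ref{sub}, $\tilde F^i$ is positive of level $n+1-i$ for all $i \ge 1$.

Since $G^0 = 0$, in position zero we have the orthogonal decomposition
\begin{equation}\label{zero}
B(y)B(s) = C^0 = \tilde F^0 \oplus D^*eG^1.
\end{equation}
So $\ch \tilde F^0 = \un{H}_y \un{H}_s - \ch G^1$. This element is bar-invariant, and its coefficient of $H_{ys}$ is $1$. For $x \ne ys$, (R3) shows that its coefficient of $H_x$ agrees with that of
\[
- \sum_{i \ge 1} (-v)^i \ch \tilde F^i.
\]
This coefficient lies in $v\ZM[v]$, because each $\ch \tilde F^i$ with $i \ge 1$ is a sum of Kazhdan-Lusztig basis elements. Therefore $\ch \tilde F^0 = \un{H}_{ys}$.

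By Theorem \ref{soergel}(3), $\tilde F^0$ is indecomposable. It is a summand of $B(y)B(s)$, hence of $B(\un{y}s)$ for a reduced expression $\un{y}$ of $y$, and its polarisation is restricted from $B(\un{y}s)$. As its stalk at $ys$ is non-zero, it is $B(ys)$ with an intersection form. This proves $S(ys)$ and (R1).

Finally, by \eqref{gram} the second summand in \eqref{zero} is $G^1$ with the form $-\la q-,- \ra$. The form $\la q-,- \ra$ is positive of level $n-1$ by Lemma \ref{q}, so its negative is positive of level $n+1$. Hence $B(y)B(s)$ is positive of level $n+1$. This establishes $I(n+1)$ and completes the proof of Theorem \ref{exists}. \qed

\begin{remark}
The complex $L$ is contractible, since $D$ maps $eG$ and $D^*eG$ isomorphically onto $DeG$ and $DD^*eG$. By induction, the complex we have built for $y$ is homotopy equivalent to the Rouquier complex of $y$. It is minimal, because its terms are sums of unshifted $B(w)$ and its differential has degree one. This explains the terminology, but is not used in the proof.
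\end{remark}

\section{A calculation in rank two}\label{sec:ex}

Let $s,t \in S$ with $m_{st} \ge 3$, and put
\[
a_1 = \la \rho, \alpha_s^\vee \ra, \qquad a_2 = \la \rho, s\alpha_t^\vee \ra, \qquad a_3 = \la \rho, st\alpha_s^\vee \ra.
\]
Nothing is removed in the first two steps of the construction, and the complex for $y = st$ is
\[
B(s)B(t) \to B(t) \oplus B(s) \to R.
\]
In passing to $sts$ we have $G = G^1 = B(s)$ and $e(f \otimes g) = f \otimes 1 \otimes g$. The map $De$ has two components, $-\sqrt{a_1}\,\id$ and $\sqrt{a_3}\,\id$, so $q = a_1 + a_3 > 0$. On the other hand, a direct calculation gives $e^*DD^*e = a_2 \partial_s(\alpha_t)$. The equality $e^*DD^*e = -q$ of Lemma \ref{q} is thus the result of pairing $\rho$ with the identity
\[
\la \alpha_t, \alpha_s^\vee \ra \, s\alpha_t^\vee = -\alpha_s^\vee - st\alpha_s^\vee.
\]
It shows that $B(s)$ splits off $B(s)B(t)B(s)$, and that it does so with negative sign.

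\begin{thebibliography}{EW2}

\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein, \emph{A proof of Jantzen conjectures}, in: I.~M.~Gelfand Seminar, Adv. Soviet Math. 16, Part 1, Amer. Math. Soc., 1993, 1--50.

\bibitem[dCM]{dCM} M.~A.~de Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 759--772.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. 180 (2014), 1089--1136.

\bibitem[EW2]{EW2} B.~Elias and G.~Williamson, \emph{Relative hard Lefschetz for Soergel bimodules}, J. Eur. Math. Soc. 23 (2021), 2549--2581.

\bibitem[GH]{GH} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov-Rozansky homology}, Geom. Topol. 26 (2022), 587--678.

\bibitem[GN]{GN} F.~Guill\'en and V.~Navarro Aznar, \emph{Sur le th\'eor\`eme local des cycles invariants}, Duke Math. J. 61 (1990), 133--155.

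\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.

\bibitem[K]{K} J.~K\"ubel, \emph{From Jantzen to Andersen filtration via tilting equivalence}, Math. Scand. 110 (2012), 161--180; \emph{Tilting modules in category $\mathcal{O}$ and sheaves on moment graphs}, J. Algebra 371 (2012), 559--576.

\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson, \emph{Standard objects in 2-braid groups}, Proc. London Math. Soc. 109 (2014), 1264--1280.

\bibitem[R]{R} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. 406 (2006), 137--167.

\bibitem[Sa]{Sa} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\bibitem[So1]{Soe} W.~Soergel, \emph{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007), 501--525.

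\bibitem[So2]{SA} W.~Soergel, \emph{Andersen filtration and hard Lefschetz}, Geom. Funct. Anal. 17 (2008), 2066--2089.

\bibitem[W]{W} G.~Williamson, \emph{Local Hodge theory of Soergel bimodules}, Acta Math. 217 (2016), 341--404; arXiv:1410.2028.

\end{thebibliography}

\end{document}
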